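\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\title{Global classical solutions for Darcy--Maxwell--Stefan diffusion\\ with arbitrarily large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
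\maketitle

\begin{abstract}
For an open set of molar masses and frictions, we prove that Darcy--Maxwell--Stefan diffusion has a unique global classical solution for every positive compatible initial state. The set does not depend on the data, the density scale, the Darcy mobility or the domain. The dimension and the number of species are arbitrary. For three species all frictions are allowed, provided the molar masses are close enough. The solutions form no vacuum, converge exponentially to equilibrium, and can be started from discontinuous data. We also treat mixtures with two mass classes of arbitrary contrast, including all binary mixtures. They are globally solvable for all positive compatible data, and this persists under coefficient perturbations on each prescribed density band. The proof excludes ancient solutions up to the species faces and derives a gradient estimate that is linear in the forcing. This estimate separates pressure from composition uniformly in the ratio of their time scales. The regularity theory of the porous medium equation then bounds the total density from both sides.
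\end{abstract}

\section{Introduction and main results}

A gas mixture in a porous medium moves in two ways. The Darcy velocity carries all species together, and Maxwell--Stefan diffusion moves them past each other. If the molar masses coincide, the total density solves the porous medium equation and obeys a maximum principle. Any difference between the masses destroys both properties. Diffusion then alters the pressure, and a smooth solution might form a vacuum, concentrate, or become discontinuous.

Bothe \cite{darcy} asked when classical regularity survives this coupling. For three species he obtained global solutions under restrictions on the data, such as small mean oscillation, a dilute species, or a small density factor that depends on the initial profile. We show that no such restriction is needed for an open set of coefficients with nearly equal masses. We also remove the low-density hypothesis from the second of his two coefficient regimes, where the mass contrast is arbitrary.

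Throughout, $N\ge2$, $d\ge1$, and $\Omega\subset\R^d$ is a bounded connected $C^{2,\alpha}$ domain with $0<\alpha<1$.

\subsection{Equations and solution class}

We use the model of \cite{darcy} with $N$ species. The unknowns are the partial mass densities $r_i$. The inverse molar masses $m_i>0$ and the frictions $f_{ij}=f_{ji}>0$ are constant. Put
\[
 \rho=\sum_i r_i,\qquad C=m\cdot r,\qquad y=r/\rho,\qquad
 (B_yJ)_i=\sum_{j\ne i}f_{ij}(y_jJ_i-y_iJ_j).
\]
Thus $\rho$ is the total density, $C$ is the normalized pressure, and $y$ is the composition. For constants $\lambda,\nu>0$ the equations are
\begin{equation}\label{eq:model}
 r_t=\Div(\lambda r\nabla C+\nu J),\qquad
 (B_yJ)_i=m_i\nabla r_i-y_i\nabla C,\qquad \sum_iJ_i=0 .
\end{equation}
The wall is impermeable to each species. For $\rho>0$ this is equivalent to $\partial_nr=0$ on $\partial\Omega$.

\begin{definition}
Fix $p>d+2$. Let $X_\gamma=W^{2-2/p,p}_{\rm N}(\Omega;\R^N)$ and
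$\mathbb E(I)=W^{1,p}(I;L^p)\cap L^p(I;W^{2,p}_{\rm N})$, where the subscript imposes $\partial_nr=0$. A \emph{global classical solution} is a solution with strictly positive components on $\bar\Omega\times[0,\infty)$ that lies in $\mathbb E(0,T)$ for all $T<\infty$ and in
$C^1((0,\infty);C(\bar\Omega))\cap C((0,\infty);C^2(\bar\Omega))$.
\end{definition}

\subsection{Global existence}

Call a friction array \emph{separable} if there are $h_i>0$ such that either
\[
 f_{ij}=h_i+h_j\ \text{ for all }i\ne j,\qquad\text{or}\qquad
 f_{ij}=1/(h_ih_j)\ \text{ for all }i\ne j .
\]
We refer to these as the additive and multiplicative cases. Every array with $N\le3$ is multiplicative. For $N=3$ take $h_i^2=f_{jk}/(f_{ij}f_{ik})$, where $\{i,j,k\}=\{1,2,3\}$.

\begin{theorem}[All data for an open set of coefficients]\label{thm:main}
Let $m_0>0$ and let $f^*$ be separable. There are $k_0=k_0(d)>0$ and an open neighborhood $\mathcal O$ of $(m_0\one,f^*)$, depending only on $d,N,m_0,f^*$, such that the following holds for all $(m,f)\in\mathcal O$, all $\lambda,\nu>0$ and all $\Omega$.
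\begin{enumerate}
\item Every strictly positive $r^0\in X_\gamma$ has a unique global classical solution. It converges exponentially in $C(\bar\Omega)$ to the mean of $r^0$.
\item For each $t_1>0$, the functions $\rho$, $1/\rho$ and a H\"older norm of $r$ are bounded on $\bar\Omega\times[t_1,\infty)$. The bounds depend on $r^0$ only through an upper bound for
\[
 \mathcal I(r^0)=\int_\Omega\big(\rho^0\log_+\rho^0+(\rho^0)^{-k_0}\big)\,\dd x .
\]
\item Let $r^0\ge0$ be measurable, with $\mathcal I(r^0)<\infty$ and $\int_\Omega r_i^0>0$ for all $i$. Then $r^0$ is the distributional initial trace of a solution that is positive and classical for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Ternary mixtures]\label{cor:ternary}
For every $\Lambda\ge1$ there is $\eta=\eta(\Lambda,d)>0$ such that the conclusions of Theorem~\ref{thm:main} hold whenever $N=3$, $\max f_{ij}\le\Lambda\min f_{ij}$ and $\max m_i\le(1+\eta)\min m_i$.
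\end{corollary}

\begin{proof}
Common factors of $m$ and $f$ can be absorbed in $\lambda$ and $\nu$. Cover the compact set $\{\one\}\times[1,\Lambda]^3$ by neighborhoods from Theorem~\ref{thm:main}.
\end{proof}

The second theorem allows arbitrary mass contrast. We say that $(m,f)$ has \emph{two mass classes} if the species split into two groups with the following properties. The inverse masses equal $m_-$ in the first group and $m_+>m_-$ in the second. All frictions between the groups have one value $f_0$. Each group has at most three species or has additive internal frictions.

\begin{theorem}[Arbitrary mass contrast]\label{thm:two}
Let $(m^*,f^*)$ have two mass classes. Fix $\lambda,\nu,\Omega$ and $0<L_0\le U_0<\infty$. There is an open neighborhood of $(m^*,f^*)$ in which every strictly positive $r^0\in X_\gamma$ with $L_0\le\rho^0\le U_0$ has a unique global classical solution. It converges exponentially in $C(\bar\Omega)$ to the mean of $r^0$.
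\end{theorem}

At $(m^*,f^*)$ itself the theorem applies to all strictly positive data in $X_\gamma$. In particular it settles the binary problem for all coefficients. For $N=3$, the condition $m_2^*=m_3^*\ne m_1^*$, $f_{12}^*=f_{13}^*$ contains the second reference family of \cite[Theorem 1.1(2)]{darcy}.

We do not settle the problem for all coefficients. Large data at finite density with three widely separated masses are not covered. Our neighborhoods come from compactness arguments and are not explicit, and the one in Theorem~\ref{thm:two} depends on $L_0$ and $U_0$. Uniqueness is not claimed in Theorem~\ref{thm:main}(3).

\subsection{Structure of the proofs}

\paragraph{Ancient solutions at the species faces.}
A singularity at bounded positive density would produce a nonconstant solution on $\R^d\times(-\infty,0)$. Some of its components may approach zero, where spectral coordinates degenerate. We show that such a solution produces another nonconstant one in which each species is either absent or bounded below (Lemma~\ref{lem:faces}). It is therefore enough to prove rigidity away from the faces.

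\paragraph{Two time scales.}
The Darcy diffusivity is proportional to $\rho$, whereas the Maxwell--Stefan diffusivities are independent of the density scale. Their ratio ranges over $(0,\infty)$, so a perturbation argument at fixed density gives a neighborhood that depends on the data. We prove an $L^q$ bound for the composition gradient that is linear in the forcing (Proposition~\ref{prop:linear}). It can be summed over any number of composition cylinders inside one Darcy cylinder. This closes the coupled estimates with constants independent of the density (Lemma~\ref{lem:nondeg}).

\paragraph{Vacuum and concentration.}
Suppose that $\rho\le1$ on a unit cylinder and $\rho=\kappa$ at its center. We show that $\rho$ stays comparable to $\kappa$ on a ball of radius $c_0\kappa^a$, where $a$ depends only on $d$ (Proposition~\ref{prop:radius}). Otherwise rescaling would give a nonconstant ancient solution of the porous medium equation with very slow growth. A large value of $\rho$ would thus require a large mass. A small value would require a large integral of $\rho^{-ad-1}$, and this integral is controlled by a modified entropy.

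\subsection{Relation to Darcy-scale and Maxwell--Stefan theory}

The system \eqref{eq:model} is an isothermal version of the porous-medium model of Brust et al.\ \cite{brust}; the identification is given in \cite{darcy}. Druet and J\"ungel \cite{dj} prove global existence when the species are only transported by the Darcy velocity. J\"ungel, Miky\v ska and Zamponi \cite{jmz} construct weak solutions for a related mobility law. Ostrowski and Rohde \cite{or} treat a model with inertia near equilibrium. We know of no earlier theorem for \eqref{eq:model} with unequal masses that gives classical solutions for all positive data.

For isobaric Maxwell--Stefan diffusion, J\"ungel and Stelzer \cite{js} construct weak solutions, and Herberg et al.\ \cite{hmpw} develop the local strong theory. Bothe proves global strong solvability for additive, ternary and multiplicative frictions \cite{additive,ternary,darken}. The root coordinates and stabilized truncations in Proposition~\ref{prop:separable} are his.

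Several tools come from \cite{darcy}. These are the shifted entropy, reflection at the wall, the reduction to ancient solutions, the exponential entropies of the binary system, and the weighted first-exit argument. Binary rigidity is proved there for ranges inside a characteristic region that avoids one species face. Lemma~\ref{lem:faces} removes that restriction.

Proposition~\ref{prop:linear} is in the spirit of Caffarelli and Peral \cite{cp}. Hoang, Nguyen and Phan \cite{hnp} used scalar estimates of this type for a triangular cross-diffusion system. Our selection of blow-up points is the usual doubling argument, as in \cite{pqs}. The density-dependent cylinders follow the intrinsic scaling of DiBenedetto and Friedman \cite{df}.

\section{Quasilinear structure and local theory}

\paragraph{Conventions.}
The letters $K,c$ denote positive constants, and $C$ is always the pressure. A \emph{band} is a set $\cK=\{r\ge0:\rho_-\le\rho\le\rho_+\}$ with $0<\rho_-\le\rho_+<\infty$. For $z=(x,t)$ put $|z|=\max\{|x|,|t|^{1/2}\}$. We write $[u]_Q$ for the H\"older seminorm of exponent $1/2$ in this metric. Each local statement concerns times up to some terminal time $t_*$, and its constants are independent of $t_*$. For $t\le t_*$ set
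\[
 Q_R^\kappa(z)=\{(x',t'):|x'-x|<R,\ |t'-t|<R^2/\kappa,\ t'\le t_*\},\qquad Q_R=Q_R^1 .
\]
The backward cylinder $Q_R^-(z)$ is $Q_R(z)$ with $t_*=t$. When taking a limit of solutions rescaled about the origin, we first replace the rescaled terminal time $t_*$ by $\min\{t_*,4\}$ and then translate it to zero. This leaves $Q_2$ intact and moves its center by a bounded amount.

Replacing $r$ by $(\lambda/\nu)r$ and $t$ by $\nu t$ gives $\lambda=\nu=1$. We use this normalization for solutions on $\Omega$. The rescaling
\begin{equation}\label{eq:scaling}
 r\longmapsto\kappa^{-1}r(x_0+Rx,\ t_0+R^2t/\kappa)
\end{equation}
keeps $\lambda=1$ and replaces $\nu$ by $\nu/\kappa$. We therefore retain $\nu$ as a parameter in local estimates.

\subsection{Entropy and positivity}

Let $E=\one^\perp$. For positive $y$, the map $B_y$ is self-adjoint for the product $\sum_iv_iw_i/y_i$, and
\[
 \sum_i\frac{v_i(B_yv)_i}{y_i}=\sum_{i<j}f_{ij}y_iy_j\Big|\frac{v_i}{y_i}-\frac{v_j}{y_j}\Big|^2 .
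\]
Its eigenvalues on $E$ lie in $[\min f,\max f]$. By continuity $B_y|_E$ is invertible on the closed simplex. Thus \eqref{eq:model} has the form
\begin{equation}\label{eq:system}
 r_t=\Div(\A(r)\nabla r),
\end{equation}
where $\A$ is smooth near each band and depends smoothly on $(m,f)$. For $m=\one$, $\nu=1$ and $\rho\equiv1$ we obtain the \emph{isobaric system} $y_t=\Div J$, $B_yJ=\nabla y$. Its band is the closed simplex.

A state function $\Psi$ satisfies
\begin{equation}\label{eq:chain}
 \partial_t\Psi(r)=\Div\big(D\Psi\,\A\nabla r\big)-D^2\Psi[\nabla r,\A\nabla r].
\end{equation}
We call $D\Psi\,\A\nabla r$ its \emph{flux} and $D^2\Psi[\nabla r,\A\nabla r]$ its \emph{production}. By mollification, \eqref{eq:chain} also holds for $\Psi\in C^{1,1}$ and for weak solutions in a band with $\nabla r\in L^2_{\rm loc}$.

Let $H=\sum_im_ir_i(\log r_i-1)$, $\mu_i=m_i\log r_i$ and $\mathbf d_i=m_i\nabla r_i-y_i\nabla C$. At positive states,
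\begin{equation}\label{eq:entropy}
\begin{gathered}
 H_t=\Div\big((\mu\cdot r)\nabla C+\nu\,\mu\cdot J\big)-|\nabla C|^2-\nu\cD,\\
 \cD=\sum_i\frac{\mathbf d_i\cdot J_i}{r_i}\simeq\sum_i\frac{|J_i|^2}{r_i}\simeq\sum_i\frac{|\mathbf d_i|^2}{r_i}.
\end{gathered}
\end{equation}
The comparison constants depend only on $f$. For fixed $\nu$, the production of $H$ on a band is therefore at least $c\sum_i|\nabla r_i|^2/r_i$. The next lemma extends \cite[Lemma 3.1]{darcy} to $N$ species.

\begin{lemma}[Shifted entropy]\label{lem:shift}
Fix the coefficients and a band $\cK$. For small $\gamma>0$, the function $H_\gamma(r)=H(r+\gamma\one)+\mathrm{const}$ satisfies $D^2H_\gamma(r)[\xi,\A(r)\xi]\ge c|\xi|^2$ on $\cK$. In particular, the spectrum of $\A(r)$ lies in the open right half-plane.
\end{lemma}

\begin{proof}
Put $\tilde r=r+\gamma\one$ and $\|\xi\|^2=\sum_i\xi_i^2/\tilde r_i$. Then $D^2H(\tilde r)[\xi,\A(\tilde r)\xi]\ge c\|\xi\|^2$, with $c$ independent of $\gamma\le1$. Since $\A$ is Lipschitz,
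$\|(\A(r)-\A(\tilde r))\xi\|\le K\gamma^{1/2}|\xi|\le K\gamma^{1/2}\|\xi\|$. This error is absorbed for small $\gamma$.
\end{proof}

We choose the constant so that $H_\gamma\ge1$ on $\cK$. For $\bar r\in\cK$, the relative entropy $H_\gamma(r|\bar r)=H_\gamma(r)-H_\gamma(\bar r)-DH_\gamma(\bar r)(r-\bar r)$ is comparable to $|r-\bar r|^2$. Testing \eqref{eq:chain} with $\phi^2$ gives
\begin{equation}\label{eq:cacc}
 \frac{\dd}{\dd t}\int\phi^2H_\gamma(r|\bar r)+c\int\phi^2|\nabla r|^2
 \le K\int|r-\bar r|^2\big(|\nabla\phi|^2+|\phi\phi_t|\big).
\end{equation}

Put $f_{ii}=1$. Solving the $i$th force relation for $J_i$ gives
\begin{equation}\label{eq:row}
 \partial_tr_i=\Div(a_i\nabla r_i+r_iV_i),\qquad a_i=\frac{\nu m_i}{\sum_jf_{ij}y_j},\qquad |V_i|\le K|\nabla r|
\end{equation}
on each band. Where $\nabla r$ is bounded, the Harnack inequality \cite{trudinger} applies to $r_i$. A zero of $r_i$ then propagates to all earlier points of the cylinder.

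\subsection{Reflection and continuation}

Fix reference coefficients $(m^*,f^*)$.

\begin{definition}
A \emph{local solution with defect at most $\eta$} on a cylinder $Q$ is a continuous map $r:\bar Q\to(0,\infty)^N$, with $\nabla r\in L^\infty$ and $r_t\in L^2$, that solves \eqref{eq:model} weakly with $\lambda=1$ and some $\nu>0$. Gradient and divergence refer to a time-independent Lipschitz metric $g$, and
\[
 |m-m^*|,\quad|f-f^*|,\quad|g-I|,\quad|\partial g|\ \le\ \eta .
\]
\end{definition}

The rescaling \eqref{eq:scaling} with $R\le1$ does not increase the defect. In coordinates, the metric changes a term $\Div V$ into $\Div(V+O(\eta)|V|)+O(\eta)|V|$.

\begin{lemma}[Reflection]\label{lem:reflect}
Given $\Omega$ and $\eta>0$, there is $R_0\in(0,1]$ with the following property. For $x_0\in\bar\Omega$ and $R\le R_0$ there is a $2R$-Lipschitz map $\pi:\bar B_1\to\bar\Omega$ with
\[
 \pi(0)=x_0,\qquad \pi(B_s)\supset\bar\Omega\cap B_{sR/2}(x_0)\quad(0<s\le1).
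\]
Let $r\in\mathbb E(0,t_0)$ be a positive solution with $|m-m^*|,|f-f^*|\le\eta$, and let $R^2/\kappa\le t_0$. Then $\kappa^{-1}r(\pi(x),t_0+R^2t/\kappa)$ is a local solution on $Q_1^-$ with $\nu=1/\kappa$ and defect at most $\eta$.
\end{lemma}

\begin{proof}
Away from the wall take $\pi(x)=x_0+Rx$. Near the wall use the $C^{1,1}$ charts $X(x',x_d)$, $x_d\ge0$, constructed in \cite[Lemma 3.2]{darcy}, for which $\partial_dX$ is normal on $x_d=0$. The map $X(x',|x_d|)$ induces a Lipschitz metric. The no-flux condition makes the pulled-back solution a weak solution across $x_d=0$. Normalize the metric at a preimage of $x_0$ by an affine map and dilate by $R$. Finitely many charts suffice, so the new metric satisfies $|g-I|+|\partial g|\le KR$.
\end{proof}

By normal ellipticity and maximal regularity \cite[Theorem 2.1]{dhp}, each strictly positive $r^0\in X_\gamma$ has a unique maximal solution on an interval $[0,T)$. It lies in $\mathbb E(0,T')$ for $T'<T$ and is classical for $t>0$; see \cite[Section 3]{hmpw} and \cite[Section 2]{darcy}. Those arguments do not depend on $N$ or $d$. Since $\mathbb E(0,T')\subset C([0,T'];C^1(\bar\Omega))$, the gradient is bounded on $[0,T']$. By \eqref{eq:row}, reflection and conservation of $\int r_i>0$, the solution remains strictly positive.

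\begin{lemma}[Continuation]\label{lem:continue}
Suppose that on $\bar\Omega\times[t_1,T)$ the maximal solution stays in a band $\cK$ and $[r]\le K_0$. Then $T=\infty$, and $r(t)$ converges exponentially in $C(\bar\Omega)$ to its mean. For $t_1<t_2<t_3$, its norm in $\mathbb E(t_2,t_3)$ has a bound that depends on $r$ only through $\cK$ and $K_0$.
\end{lemma}

\begin{proof}
Let $\chi(t)$ be a cutoff that vanishes at $t_1$ and equals one for $t\ge t_2$. We have $r_t-\A(r)\Delta r=O(|\nabla r|^2)$. The fields $\A(r(x,t))$ lie in a compact family of continuous normally elliptic coefficients. Thus maximal regularity gives
\[
 \|\chi r\|_{\mathbb E(t_1,T')}\le K\big(1+\|\chi|\nabla r|^2\|_{L^p(\Omega\times(t_1,T'))}\big)
\]
uniformly for $T'<\min\{T,t_3\}$. The H\"older bound lets us write $r(t)=v+w$ with $\|v\|_\infty\le\epsilon$ and $\|w\|_{C^2}\le K_\epsilon$. The Gagliardo--Nirenberg inequality $\|\nabla v\|_{2p}^2\le K\|v\|_\infty\|v\|_{W^{2,p}}$ then gives
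$\|\nabla r(t)\|_{2p}^2\le K\epsilon\|r(t)\|_{W^{2,p}}+K_\epsilon$.
Absorption proves the bound in $\mathbb E$.

If $T<\infty$, take $t_3=T$. The solution then has a trace $r(T)\in X_\gamma$ and a bounded gradient up to $T$. The trace is positive by \eqref{eq:row}, so the solution extends. Hence $T=\infty$.

Let $\bar r$ be the mean and $\mathcal E=\sum_im_i\int r_i\log(r_i/\bar r_i)$. By \eqref{eq:entropy} and the logarithmic Sobolev inequality on $\Omega$, we have $\mathcal E'\le-c\mathcal E$ for $t\ge t_1$. On the band, $\|r-\bar r\|_2^2\le K\mathcal E$. Interpolation with the H\"older bound gives exponential decay in $C(\bar\Omega)$.
\end{proof}

\section{Ancient rigidity up to the species faces}

In this section $\nu=1$, and the coefficients and a band $\cK$ are fixed. An \emph{ancient solution} is a weak solution $r:\R^d\times(-\infty,0)\to\cK$ of \eqref{eq:system} whose gradient is square integrable on bounded sets. The coefficients are \emph{rigid on $\cK$} if every ancient solution is constant.

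By \eqref{eq:cacc} and the Aubin--Lions lemma, every sequence of ancient solutions has a subsequence that converges in $L^2$ on bounded sets to an ancient solution. Let $e(z,R)$ be the mean of $|r-\bar r|^2$ over $Q_R^-(z)$, where $\bar r$ is the mean of $r$ there.

\subsection{Reduction to interior states}

The first lemma is the usual small-excess estimate; compare \cite{brz} and \cite[Lemma 3.4]{darcy}.

\begin{lemma}[Small variance]\label{lem:excess}
There is $\epsilon_1>0$ such that $e(z,R)\le\epsilon_1$ implies $R|\nabla r|+R^{1/2}[r]\le K$ on $Q^-_{R/2}(z)$. If $\liminf_{R\to\infty}e(z,R)<\epsilon_1$ for some $z$, then $r$ is constant.
\end{lemma}

\begin{proof}
For a suitable $\vartheta\in(0,1/4)$ we claim that $e(z,\vartheta R)\le\vartheta e(z,R)$ whenever $e(z,R)$ is small. Otherwise take counterexamples with $R=1$ and $e_j\to0$. By \eqref{eq:cacc}, a subsequence of $(r_j-\bar r_j)/\sqrt{e_j}$ converges in $L^2(Q^-_{1/2})$ to a solution of a parabolic system with constant coefficients. Its variance on $Q_\vartheta^-$ is at most $K\vartheta^2$. This is a contradiction if $K\vartheta<1$.

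Iteration at all points of $Q^-_{3R/4}(z)$ and Campanato's criterion give the H\"older bound. On a small cylinder freeze $S=D^2H_\gamma(r)$ at one point. By Lemma~\ref{lem:shift}, the function $S^{1/2}r$ solves a strongly parabolic linear system in divergence form with H\"older coefficients. The Schauder estimate \cite{schlag} bounds its gradient.

Under the last hypothesis we let $R\to\infty$ and find that $r$ equals a constant $\bar r$ before the time of $z$. Then \eqref{eq:cacc} with $\phi=e^{-|x|}$ and Gronwall's inequality give $r=\bar r$ afterwards.
\end{proof}

\begin{lemma}[Removal of the faces]\label{lem:faces}
If a nonconstant ancient solution exists, then there is one in which each component either vanishes identically or has a positive lower bound.
\end{lemma}

\begin{proof}
Choose a nonconstant ancient solution with the largest number of identically vanishing components. Suppose that another component $r_i$ has essential infimum zero. Take Lebesgue points $z_j$ of $r$ with $r_i(z_j)\to0$. Then $e(z_j,R)\to0$ as $R\to0$, while $\liminf_{R\to\infty}e(z_j,R)\ge\epsilon_1$. By continuity there are $R_j$ with $e(z_j,R_j)=\epsilon_1/2$.

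A subsequence of $r(x_j+R_jx,t_j+R_j^2t)$ converges to an ancient solution $v$. It has variance $\epsilon_1/2$ on $Q_1^-$ and is therefore nonconstant. By Lemma~\ref{lem:excess}, the convergence is uniform on $Q^-_{1/2}$ and $\nabla v$ is bounded there. Thus $v_i(0,0)=0$, and Harnack's inequality for \eqref{eq:row} gives $v_i=0$ on $Q^-_{1/2}$.

To propagate the zero set through possible singularities, put $w=-\log(v_i+\delta)$. From \eqref{eq:row} and Young's inequality, for each spatial cutoff $\phi$,
\[
 \frac{\dd}{\dd t}\int\phi^2w+c\int\phi^2|\nabla w|^2\le K\int\big(|\nabla\phi|^2+\phi^2|V_i|^2\big).
\]
The right side is locally integrable in time and independent of $\delta$. As $\delta\to0$, the functions $w/|\log\delta|$ converge boundedly to the indicator $\chi$ of $\{v_i=0\}$. Their gradients tend to zero in $L^2_{\rm loc}$, because $\iint\phi^2|\nabla w|^2\le K|\log\delta|$ on bounded time intervals. Hence $\chi$ depends only on $t$. Dividing the inequality by $|\log\delta|$ shows that $\chi$ is nonincreasing. Since $\chi=1$ near $t=0$, we obtain $v_i\equiv0$. The components absent from $r$ are also absent from $v$. This contradicts the choice of $r$.
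\end{proof}

\subsection{Separable frictions}

We need a one-sided form of De Giorgi's argument. We include a proof because the initial term in \eqref{eq:DG} has a constant larger than one. Related intermediate value lemmas appear in \cite{guerand}.

\begin{lemma}\label{lem:DG}
Let $w$ be bounded on $\R^d\times(-\infty,0)$ with $\nabla w\in L^2_{\rm loc}$, and put $w_k=(w-k)_+$. Suppose that
\begin{equation}\label{eq:DG}
 \int\phi^2w_k^2(t)+\int_s^t\!\!\int\phi^2|\nabla w_k|^2
 \le K\int\phi^2w_k^2(s)+K\int_s^t\!\!\int w_k^2\big(|\nabla\phi|^2+|\phi\phi_t|\big)
\end{equation}
for all $k\ge\operatorname{ess\,inf}w$, all cutoffs $\phi$ and almost all $s<t<0$. Then $w(Rx,R^2t)\to M=\operatorname{ess\,sup}w$ in measure on bounded sets as $R\to\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta\in(0,1)$ and arbitrarily large $R$ for which the rescaled function, again called $w$, satisfies
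\[
 |\{w\le M-\delta\}\cap(B_1\times(-1,-\delta))|\ge\delta .
\]
Put $k_i=M-2^{-i}\delta$. Given an integer $I$, choose $0\le i<I$ such that $\{k_i<w<k_{i+1}\}\cap Q_1^-$ has measure at most $K/I$. Set
\[
 v=\frac{w_{k_i}}{M-k_i},\qquad \chi=\min\{2v,1\},\qquad
 \omega(t)=\int_{B_1}\big(|\nabla\chi|+\chi-\chi^2\big),
\]
and let $\bar\chi(t)$ be the mean of $\chi$ over $B_1$. By \eqref{eq:DG}, $\|\nabla v\|_{L^2(Q_1^-)}\le K$. Hence $\int_{-1}^0\omega\le KI^{-1/2}$.

Poincar\'e's inequality gives $\int_{B_1}|\chi-\bar\chi|\le K\omega$. The function $\chi(\cdot,s)$ vanishes on a set of measure at least $\delta/2$ for a set of times $s\in(-1,-\delta)$ of measure at least $c\delta$. We can therefore choose such a time with $\bar\chi(s)\le K_\delta I^{-1/2}$. Poincar\'e's inequality also gives $\bar\chi\le K(\int_{B_{1/2}}\chi^2+\omega)$. Since $v\le\chi\le2v$, inequality \eqref{eq:DG} yields
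\[
 \bar\chi(t)\le K\Big(\bar\chi(s)+\int_s^t\bar\chi+\omega(t)\Big)\qquad\text{for almost all }t\in(s,0).
\]
By Gronwall's inequality, $\int_{-\delta}^0\int_{B_1}v\le K_\delta I^{-1/2}$.

The local boundedness theorem for functions satisfying \eqref{eq:DG} bounds the supremum of $v$ on $Q^-_{\sqrt\delta/2}$ by $K_\delta$ times its integral over $Q^-_{\sqrt\delta}$; see \cite[Section 2]{liao}. For $I$ large, independently of $R$, we get $v\le1/2$ and hence $w\le k_I$ on $Q^-_{\sqrt\delta/2}$. Undoing the scaling and letting $R\to\infty$ gives $M\le k_I$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:separable}
The isobaric system with separable frictions is rigid on the closed simplex.
\end{proposition}

\begin{proof}
Deleting absent species preserves separability. By Lemma~\ref{lem:faces} we may assume that $y$ takes values in a compact subset of the open simplex. The force relation is
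\begin{equation}\label{eq:sep}
 \nabla y_i=\Lambda(y,h_i)J_i-y_i\,\mathbf b(h_i).
\end{equation}
Here $\Lambda(y,\zeta)=h\cdot y+\zeta$ and $\mathbf b=h\cdot J$ in the additive case. In the multiplicative case, $\Lambda(y,\zeta)=\zeta^{-1}\sum_jy_j/h_j$ and $\mathbf b(\zeta)=\zeta^{-1}\sum_jJ_j/h_j$. In both cases $\Lambda>0$ for $\zeta>0$.

Assume first that $h_1<\dots<h_N$, and put $\fp_\xi(\zeta)=\sum_i\xi_i\prod_{j\ne i}(\zeta-h_j)$. The monic polynomial $\fp_y$ has one simple root in each interval $(h_j,h_{j+1})$, and these roots determine $y$. For $\xi\in E$, replacing $\xi_i$ by $h_i\xi_i$ multiplies $\fp_\xi$ by $\zeta$. Thus \eqref{eq:sep} gives
\[
 \fp_{\nabla y}(\zeta)=\Lambda(y,\zeta)\fp_J(\zeta)-\fp_y(\zeta)\mathbf b(\zeta).
\]
Let $w=w(y)$ be one of the roots. Then $Dw\,\xi=-\fp_\xi(w)/\fp_y'(w)$. Evaluating the last identity at $w$ and differentiating $\fp_y(w)=0$ twice, we obtain
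\begin{equation}\label{eq:root}
 Dw\,J=\frac{\nabla w}{\Lambda(y,w)},\qquad
 |D^2w[\xi,\xi']|\le K\big(|Dw\,\xi||\xi'|+|\xi||Dw\,\xi'|\big).
\end{equation}

For $k\ge\operatorname{ess\,inf}w$ define $\Phi(y)=\int_k^w|\fp_y(\zeta)|\,\dd\zeta$ if $w>k$, and $\Phi=0$ otherwise. This is a $C^{1,1}$ function comparable to $w_k^2$. On $\{w>k\}$,
\[
 D\Phi\,\xi=\pm\int_k^w\fp_\xi(\zeta)\,\dd\zeta,\qquad D^2\Phi=|\fp_y'(w)|\,Dw\otimes Dw .
\]
By \eqref{eq:root}, the production of $\Phi$ is at least $c|\nabla w_k|^2$. By \eqref{eq:root} and Lemma~\ref{lem:shift}, the production of $w_k^2H_\gamma$ is at least $cw_k^2|\nabla y|^2-Kw_k|\nabla w_k||\nabla y|$. Both fluxes are bounded by
\[
 Kw_k\big(|\nabla w_k|+w_k|\nabla y|\big).
\]
For small $\epsilon$, the function $\Phi+\epsilon w_k^2H_\gamma$ therefore has production at least $c(|\nabla w_k|^2+w_k^2|\nabla y|^2)$, uniformly in $k$. Testing its balance with $\phi^2$ gives \eqref{eq:DG}. By Lemma~\ref{lem:DG}, every root of $y(Rx,R^2t)$ converges in measure to a constant. Lemma~\ref{lem:excess} shows that $y$ is constant.

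If some $h_i$ coincide, sum \eqref{eq:sep} over each group of equal values. The group totals solve a system of the same type with distinct $h_i$, so they are constant. Their fluxes vanish. Hence $\mathbf b=0$ and each $\Lambda(y,h_i)$ is constant. Every $y_i$ is then a bounded ancient solution of a heat equation, and so is constant.
\end{proof}

\subsection{Two mass classes}\label{sec:binary}

Let $(m,f)$ have two mass classes. Let $\rho_1$ and $\mathcal J_1$ be the sums of $r_i$ and $J_i$ over the first class. Summing the force relations gives
$f_0\mathcal J_1=m_-\nabla\rho_1-(\rho_1/\rho)\nabla C$.
Thus the class totals solve the binary system. In the coordinates $Z=(X,Y)=f_0(\rho,C)$ of \cite[Section 4.1]{darcy}, it reads
\[
 f_0Z_t=\Div(A_{\rm b}\nabla Z),\qquad
 A_{\rm b}=\begin{pmatrix}0&X\\-m_-m_+&D\end{pmatrix},\qquad D=Y+m_-+m_+-\bar m,
\]
where $\bar m=Y/X$. The state space is the wedge $X>0$, $m_-\le\bar m\le m_+$.

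The eigenvectors are $(1,s_\pm)$, with eigenvalues $Xs_\pm$, where $s_\pm$ solve $Xs^2-Ds+m_-m_+=0$. At $s=\bar m$ this polynomial equals $(\bar m-m_-)(\bar m-m_+)$. Hence $0<s_-\le\bar m\le s_+$, with strict inequalities in the open wedge. Differentiation along a characteristic graph $Y'=s_\pm$ gives
\begin{equation}\label{eq:concave}
 Y''=-\frac{s_\pm|s_\pm-\bar m|}{X^2(s_+-s_-)} .
\end{equation}

\begin{lemma}\label{lem:lax}
Let $s$ be $s_+$ or $s_-$, and let $\cK_0$ be a compact subset of the wedge on which $s\ne\bar m$. Let $w$ be smooth near $\cK_0$, constant on the graphs $Y'=s$, and satisfy $w_Y>0$. For large $\beta$, the function $\cH=e^{\beta w}$ satisfies on $\cK_0$
\[
 D\cH\,A_{\rm b}=\zeta\,D\cH\quad\text{with }c\le\zeta\le K,\qquad D^2\cH[\xi,A_{\rm b}\xi]\ge c|\xi|^2 .
\]
Consequently $(\cH-k)_+^2$ has production at least $c|\nabla(\cH-k)_+|^2$ and flux bounded by $K(\cH-k)_+|\nabla(\cH-k)_+|$.
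\end{lemma}

\begin{proof}
The covector $Dw$ annihilates $v=(1,s)$, so it is a left eigenvector for the other eigenvalue $\zeta$. Therefore
\[
 D^2\cH[\xi,A_{\rm b}\xi]=\beta\cH\big(D^2w[\xi,A_{\rm b}\xi]+\beta\zeta(Dw\,\xi)^2\big).
\]
On the kernel of $Dw$ we have $D^2w[v,A_{\rm b}v]=-Xs\,w_YY''>0$ by \eqref{eq:concave}. By compactness the form is positive definite for large $\beta$. The last assertion follows from the chain rule.
\end{proof}

\begin{proposition}\label{prop:two}
Coefficients with two mass classes are rigid on every band.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:faces}, assume that each species is absent or bounded below. If only one class is present, $\rho$ solves a uniformly parabolic scalar equation and is constant.

Otherwise $Z$ lies in a compact subset of the open wedge. Extend $s_+$ from a neighborhood of this set to a smooth function with compact support. Label each graph $Y'=s_+$ by its height on a fixed vertical line. The label $w$ satisfies the hypotheses of Lemma~\ref{lem:lax}, so $\cH(Z)$ satisfies \eqref{eq:DG}. By Lemma~\ref{lem:DG}, $\cH$ is constant on every limit of $Z(Rx,R^2t)$ as $R\to\infty$. Its production vanishes there, so the limit is constant. Lemma~\ref{lem:excess} for the binary system shows that $Z$ is constant.

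In both cases the class totals are constant and the class fluxes vanish. Consider a class with mass fraction $\varphi>0$. Up to a constant change of time scale, its fractions $y_i/\varphi$ solve the isobaric system with frictions $\varphi f_{ij}+(1-\varphi)f_0$. These are separable by hypothesis. Proposition~\ref{prop:separable} completes the proof.
\end{proof}

\section{A gradient estimate linear in the forcing}

Fix $q=2d+4$. Let $A_0$ range over a compact set of matrices with spectrum in the open right half-plane. If $u$ is bounded, $\nabla u\in L^q(Q_1)$ and $u_t-A_0\Delta u=\Div F+G$, then
\begin{equation}\label{eq:CZ}
 \|\nabla u\|_{L^q(Q_{1/2})}+[u]_{Q_{1/2}}\le K\big(\operatorname{osc}_{Q_1}u+\|F\|_{L^q(Q_1)}+\|G\|_{L^{q/2}(Q_1)}\big).
\end{equation}
This is the interior Calder\'on--Zygmund estimate combined with parabolic Sobolev embedding. Triangularizing $A_0$ reduces it to scalar heat equations with complex diffusivity.

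Let $\A_*$ be the matrix in \eqref{eq:system} for coefficients that are rigid on a band $\cK$. We consider continuous maps $u$ with values in $\cK$ and bounded gradient that satisfy
\begin{equation}\label{eq:forced}
\begin{gathered}
 u_t-\Div(\A_*(u)\nabla u)=\Div F+G,\\
 |F|\le\eta_1|\nabla u|+W,\qquad |G|\le W(|\nabla u|+W),
\end{gathered}
\end{equation}
where $W\ge0$ is bounded. Under $u\mapsto u(Rx,R^2t)$, both $\nabla u$ and $W$ acquire the factor $R$. Their scale-invariant size is
\[
 \Theta(v;z,R)=R^{q/2}\int_{Q_R(z)}|v|^q .
\]

\begin{lemma}\label{lem:base}
There are $\eta_1,K>0$ such that \eqref{eq:forced} on $Q_1$ and $\|W\|_{L^q(Q_1)}\le1$ imply
$\|\nabla u\|_{L^q(Q_{1/2})}+[u]_{Q_{1/2}}\le K$.
\end{lemma}

\begin{proof}
Let $z_0$ be the center of $Q_1$ and $\delta(z)=1-|z-z_0|$. Let $R(z)$ be the largest $R\le\delta(z)$ with $\Theta(\nabla u;z,R)\le1$. Since $\nabla u$ is bounded, $S=\sup\delta/R$ is finite. A uniform bound for $S$ controls $\nabla u$ in $L^q(Q_{3/4})$ by a finite covering. Then \eqref{eq:CZ} with $A_0=I$ gives the H\"older bound.

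Suppose that there are solutions with $\eta_1\to0$ and $S_j\to\infty$. Choose $z_j$ with $\delta(z_j)/R(z_j)\ge S_j/2$, and put $R_j=R(z_j)$. Then $\Theta(\nabla u_j;z_j,R_j)=1$, and $R(z)\ge R_j/4$ on $Q_{\delta(z_j)/2}(z_j)$.

Rescale about $z_j$ by $R_j$. The new domains exhaust the past, the gradients are bounded in $L^q$ on bounded sets, and $W_j\to0$ in $L^q$. By \eqref{eq:CZ} with $A_0=I$, a subsequence converges locally uniformly. The limit is an ancient solution, hence a constant $u_\infty$. Now apply \eqref{eq:CZ} on $Q_2$ with $A_0=\A_*(u_\infty)$, and include $(\A_*(u_j)-A_0)\nabla u_j$ in $F$. Every term on the right tends to zero. This contradicts $\|\nabla u_j\|_{L^q(Q_1)}=1$.
\end{proof}

\begin{proposition}[Linear dependence on the forcing]\label{prop:linear}
Let $\eta_1$ be as in Lemma~\ref{lem:base}. Let $\Sigma,\Sigma'$ be bounded measurable sets with $Q_R(z)\subset\Sigma'$ for all $z\in\Sigma$. If \eqref{eq:forced} holds on these cylinders, then
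\[
 \int_\Sigma|\nabla u|^q\le K\int_{\Sigma'}\big(R^{-q}+W^q\big).
\]
The constant depends only on $d$, $\A_*$ and $\cK$.
\end{proposition}

\begin{proof}
By scaling and a covering with bounded overlap, it suffices to prove
$\int_{Q_{1/2}}|\nabla u|^q\le K(1+\int_{Q_1}W^q)$.
Add a fixed positive constant to $W$ so that $\Theta(W;z,1/8)\ge1$ on $\overline{Q_{3/4}}$. Define $R(z)\le1/8$ there by $\Theta(W;z,R(z))=1$. This function has a positive lower bound. It is $1$-Lipschitz, because $Q_{R-|z-z'|}(z')\subset Q_R(z)$.

Lemma~\ref{lem:base} gives
\[
 \int_{Q_{R(z)/2}(z)}|\nabla u|^q\le KR(z)^{-q/2}.
\]
Multiply by $R(z)^{-q/2}=R(z)^{-d-2}$ and integrate in $z$. If $|z-z'|<R(z')/4$, then $R(z)$ is comparable to $R(z')$ and $z'\in Q_{R(z)/2}(z)$. Fubini's theorem therefore yields
\[
 \int_{Q_{1/2}}|\nabla u|^q\le K\int_{Q_{3/4}}R(z)^{-q}\,\dd z .
\]

We now select disjoint cylinders, taking the smallest first. Let $z_k$ minimize $R$ among those $z\in\overline{Q_{3/4}}$ for which $Q_{R(z)}(z)$ misses all previously selected cylinders. Put $R_k=R(z_k)$. The process stops after finitely many steps. For each $z$, the first selected cylinder that meets $Q_{R(z)}(z)$ satisfies $R_k\le R(z)$ and $|z-z_k|\le2R(z)$. Hence
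\[
 \int_{Q_{3/4}}R^{-q}\le K\sum_k\int_{\R^{d+1}}\max\{R_k,|z-z_k|\}^{-q}\,\dd z
 \le K\sum_kR_k^{-q/2}=K\sum_k\int_{Q_{R_k}(z_k)}W^q .
\]
The last sum is at most $\int_{Q_1}W^q$.
\end{proof}

\section{Local estimates for the total density}\label{sec:local}

In this section and the next, the reference coefficients are $(\one,f^*)$ with $f^*$ separable. We use Proposition~\ref{prop:linear} for their isobaric system, which is rigid by Proposition~\ref{prop:separable}. Put $\sigma=\nabla\log\rho$. Since $\mathbf d=\rho\nabla y$ when $m=\one$, a defect at most $\eta$ gives
\begin{equation}\label{eq:expand}
 |J-\rho\A_*(y)\nabla y|+|m\cdot J|+|\nabla C-\nabla\rho|\le K\eta\rho\,(|\sigma|+|\nabla y|).
\end{equation}
For the middle term we used $m\cdot J=(m-\one)\cdot J$. All constants in this section are independent of $\nu\in(0,\infty)$.

\begin{lemma}[Nearly constant density]\label{lem:nondeg}
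There are $\epsilon_0\in(0,1/2]$ and $\eta_2,K>0$ with the following property. If a local solution on $Q_1$ has defect at most $\eta\le\eta_2$ and $|\rho-1|\le\epsilon_0$, then on $Q_{1/2}$
\[
 |\rho(z)-\rho(z')|\le K\big(|z-z'|^{1/2}+\eta\big),\qquad [r]_{Q_{1/2}}\le K(\nu+\nu^{-1}).
\]
\end{lemma}

\begin{proof}
Put
\[
 \theta=\frac\nu{1+\nu},\qquad u=\theta\rho+(1-\theta)C .
\]
This variable is close to the density for large $\nu$ and to the pressure for small $\nu$. Summing the species balances gives $u_t=\Div(u\nabla C+\theta\,m\cdot J)$ in the metric $g$. We have $|u-\rho|\le K\eta$ and $C-u=\theta(C-\rho)$. For small $\eta$, \eqref{eq:expand} implies
\begin{equation}\label{eq:u}
 |\nabla\rho|\le2|\nabla u|+K\eta|\nabla y|,\qquad
 |\nabla C-\nabla u|+\theta|m\cdot J|\le K\eta\theta\,(|\nabla u|+|\nabla y|).
\end{equation}
Consequently $u_t-\Delta u=\Div F+G$, with
\begin{equation}\label{eq:uforce}
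 |F|+|G|\le K(\epsilon_0+\eta)|\nabla u|+K\eta\theta|\nabla y| .
\end{equation}
Set $U(R)=\|\nabla u\|_{L^q(Q_R)}$ and $V(R)=\theta\|\nabla y\|_{L^q(Q_R)}$. For $0<R<R+s\le1$, apply \eqref{eq:CZ} on cylinders of radius $s$ and sum the $q$th powers. This gives
\begin{equation}\label{eq:U}
 U(R)\le K_1\big(s^{-1}+(\epsilon_0+\eta)U(R+s)+\eta V(R+s)\big).
\end{equation}

In the time $\tau=\nu t$, the composition satisfies
\[
 y_\tau=\Div(J/\rho)+\sigma\cdot J/\rho+\nu^{-1}\nabla C\cdot\nabla y
\]
in the metric $g$. By \eqref{eq:expand}, for small $\eta$ this is an equation of the form \eqref{eq:forced} with
$W=K(1+|\nabla\rho|+\nu^{-1}|\nabla C|)$.
Since $\theta\le\min\{1,\nu\}$, \eqref{eq:u} gives
\[
 \theta W\le K\big(1+|\nabla u|+\eta\theta|\nabla y|\big).
\]
Apply Proposition~\ref{prop:linear} in the variables $(x,\tau)$ with radius $s'=s\min\{1,\sqrt\nu\}$. In the variables $(x,t)$ its cylinders are $Q_{s'}^\nu(z)\subset Q_s(z)$. The change of time multiplies both integrals by the same factor, and $\theta/s'\le1/s$. Thus
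\begin{equation}\label{eq:V}
 V(R)\le K_1\big(s^{-1}+U(R+s)+\eta V(R+s)\big).
\end{equation}

Let $\Phi=U+V/(4K_1)$. For small $\epsilon_0$ and $\eta$, \eqref{eq:U} and \eqref{eq:V} give
$\Phi(R)\le K/s+\frac12\Phi(R+s)$.
Iterate from $R=3/4$ with $s_i=\frac1{16}(3/4)^i$, $i\ge0$. Since $\Phi(1)<\infty$, we obtain $\Phi(3/4)\le K$.

Now \eqref{eq:CZ} and \eqref{eq:uforce} give $[u]_{Q_{1/2}}\le K$, which proves the first assertion. Also $\|\nabla r\|_{L^q(Q_{3/4})}\le K/\theta$, and the flux of $r$ is at most $K(1+\nu)|\nabla r|$. The second assertion follows from \eqref{eq:CZ} with $A_0=I$.
\end{proof}

The next estimate needs no lower bound for the density.

\begin{lemma}[Pressure energy]\label{lem:energy}
If a local solution on $Q_2$ has defect at most $\eta_2$ and $\rho\le\Lambda$, then $\int_{Q_1}|\nabla C|^2\le K(\Lambda)$.
\end{lemma}

\begin{proof}
The functions $H$, $\mu\cdot r$ and $\sum_ir_i\mu_i^2$ are bounded for $\rho\le\Lambda$. In particular $|\mu\cdot J|\le K\cD^{1/2}$. Testing \eqref{eq:entropy} with a squared cutoff gives
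\[
 \int_{Q_{3/2}}\big(|\nabla C|^2+\nu\cD\big)\le K(1+\nu).
\]
This suffices for $\nu\le1$. For $\nu\ge1$ it gives $\int_{Q_{3/2}}\cD\le K$. We have
\[
 \nabla\rho=\Big(\sum_i\frac{y_i}{m_i}\Big)\nabla C+\sum_i\frac{\mathbf d_i}{m_i},\qquad |\mathbf d_i|^2\le K\rho\cD,
\]
so $\nabla\rho\cdot\nabla C\ge c|\nabla C|^2-K\cD$. The claim follows by testing
\[
 (\rho\log\rho-\rho)_t=\Div(\rho\log\rho\,\nabla C)-\nabla\rho\cdot\nabla C
\]
with a squared cutoff on $Q_{3/2}$.
\end{proof}

We use the following H\"older estimate for the porous medium equation \cite{df}, \cite[Chapter 7]{vazquez}. There are $\alpha_0\in(0,1)$ and $K$, depending only on $d$, such that every continuous weak solution $0\le v\le1$ of $v_t=\Div(v\nabla v)$ on $Q_1^-$, with $\nabla(v^2)\in L^2$, satisfies
\begin{equation}\label{eq:pme}
 |v(z)-v(z')|\le K|z-z'|^{\alpha_0}\qquad\text{on }Q^-_{1/2}.
\end{equation}
Fix $a=2/\alpha_0$.

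\begin{proposition}[Radius of comparable density]\label{prop:radius}
There are $\eta_3\in(0,\eta_2]$ and $c_0\in(0,1]$ with the following property. Let a local solution on $Q_1(z_0)$ have defect at most $\eta_3$ and satisfy $\rho\le1$. Put $\kappa=\rho(z_0)$. Then
\[
 |\rho-\kappa|\le\epsilon_0\kappa\qquad\text{on }Q^\kappa_{c_0\kappa^a}(z_0).
\]
\end{proposition}

\begin{proof}
Put $\delta(z)=1-|z-z_0|$. Let $\ell(z)$ be the largest $R\le\delta(z)\rho(z)^a$ such that $|\rho-\rho(z)|\le\epsilon_0\rho(z)$ on $Q_R^{\rho(z)}(z)$. These cylinders lie in $Q_1(z_0)$, because $\rho\le1$ and $a\ge1$. Since $\log\rho$ is uniformly continuous, $S=\sup\delta\rho^a/\ell$ is finite. It suffices to bound $S$ uniformly for small defect.

Suppose that there are solutions with defects $\eta_j\to0$ and $S_j\to\infty$. Their parameters $\nu_j$ are arbitrary. Choose $z_j$ where $\delta\rho^a/\ell\ge S_j/2$, and write $\delta_j,\kappa_j,\ell_j$ for the values of $\delta,\rho,\ell$ there. On $Q_{\delta_j/2}(z_j)$,
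\[
 \ell(z)\ge\frac{\delta(z)\rho(z)^a}{S_j}\ge\frac{\ell_j}4\Big(\frac{\rho(z)}{\kappa_j}\Big)^a .
\]
Rescale about $z_j$ by \eqref{eq:scaling} with $R=\ell_j$ and $\kappa=\kappa_j$. Since $\delta_j/\ell_j\ge S_j/(2\kappa_j^a)$, both $\delta_j/\ell_j$ and $\kappa_j\delta_j^2/\ell_j^2$ tend to infinity. The new domains therefore exhaust the past. For large $j$, the rescaled densities $\rho_j$ have the following properties.
\begin{enumerate}
\item[(i)] $\rho_j(0)=1$, and $|\rho_j-1|>\epsilon_0$ at some point of $Q_2(0)$. This follows from the maximality of $\ell_j$.
\item[(ii)] If $\rho_j(z)=b$, then $|\rho_j-b|\le\epsilon_0b$ on $Q^b_{b^a/4}(z)$.
\end{enumerate}
If $b>2$, the cylinder in (ii) cannot contain the origin. Thus $|x|\ge b^a/4$ or $|t|\ge b^{2a-1}/16$, and so
\begin{equation}\label{eq:growth}
 \rho_j(x,t)\le K\big(1+|x|^{1/a}+|t|^{1/(2a-1)}\big).
\end{equation}

Fix a bounded set and $b_0>0$. At points of this set with $\rho_j\ge b_0$, property (ii) and Lemma~\ref{lem:nondeg} give a common modulus of continuity, up to an error $K\eta_j$. At two points with $\rho_j\le b_0$, the values differ by at most $b_0$. The Arzel\`a--Ascoli argument therefore gives a subsequence that converges locally uniformly to a continuous function $v\ge0$ on $\R^d\times(-\infty,0]$. It satisfies \eqref{eq:growth}, and by (i) it is not constant.

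Since $|C_j-\rho_j|\le K\eta_j\rho_j$, the pressures also converge to $v$. By Lemma~\ref{lem:energy}, $\nabla C_j\rightharpoonup\nabla v$ in $L^2$ on bounded sets. We may pass to the limit in $\partial_t\rho_j=\Div(\rho_j\nabla C_j)$, including across the zero set of $v$. Hence $v_t=\Div(v\nabla v)$.

For $R\ge1$, \eqref{eq:growth} gives $v\le\kappa_R:=KR^{1/a}$ on $B_R\times(-R^2/\kappa_R,0]$, with $K\ge1$. Rescaling \eqref{eq:pme}, we obtain for fixed $z,z'$ and large $R$
\[
 |v(z)-v(z')|\le K\kappa_R\Big(\frac{\sqrt{\kappa_R}\,|z-z'|}R\Big)^{\alpha_0}.
\]
The power of $R$ on the right is $\alpha_0/2+\alpha_0^2/4-\alpha_0<0$. Thus $v$ is constant, a contradiction.
\end{proof}

\section{Global solutions for nearly equal masses}

Put $k_0=ad+1$. We consider maximal solutions on $\Omega\times[0,T)$ with $\lambda=\nu=1$, and write $\eta=\max\{|m-\one|,|f-f^*|\}$. Conservation of mass and \eqref{eq:entropy} give
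\begin{equation}\label{eq:global}
 \sup_{t<T}\int_\Omega\rho+\int_0^T\!\!\int_\Omega\big(|\nabla C|^2+\cD\big)\le K\big(1+\mathcal I(r^0)\big).
\end{equation}

\begin{lemma}[A negative moment]\label{lem:moment}
There is $\eta_4>0$, depending only on $d,N,f^*$, such that $\eta\le\eta_4$ implies
\[
 \sup_{t<T}\int_\Omega\rho^{-k_0}\le K\big(1+\mathcal I(r^0)\big).
\]
\end{lemma}

\begin{proof}
Write $k=k_0$ and $\mathcal G=|\sigma|^2+|\nabla y|^2$. Let $H_\gamma$ be the shifted entropy of the reference isobaric system. By \eqref{eq:expand}, the production of $\rho^{-k}$ is
\[
 k(k+1)\rho^{-k}\sigma\cdot\nabla C\ \ge\ \rho^{1-k}\big(|\sigma|^2-K\eta\,\mathcal G\big).
\]
The derivative of $\rho^{1-k}H_\gamma(y)$ with respect to $r$ is $\rho^{-k}(DH_\gamma(y)+\varphi(y)\one)$ for a smooth scalar function $\varphi$. The term $\varphi\one$ pairs to zero with $J$. Thus the diffusive flux contributes
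\[
 \rho^{-k}\big(D^2H_\gamma[\nabla y,J]-k\,\sigma\cdot DH_\gamma J\big)
\]
to the production. The Darcy flux contributes $O(\rho^{2-k}\mathcal G)$. By \eqref{eq:expand} and Lemma~\ref{lem:shift}, the production of $\rho^{1-k}H_\gamma(y)$ is at least
\[
 \rho^{1-k}\big(c|\nabla y|^2-K|\sigma|^2-K(\eta+\rho)\mathcal G\big).
\]
Choose $\epsilon$ small, and then $\eta_4$ and $\delta$ small. The function $\rho^{-k}+\epsilon\rho^{1-k}H_\gamma(y)$ then has nonnegative production on $\{\rho\le\delta\}$.

Let $\Psi$ be its product with a nonnegative smooth cutoff in $\rho$ that equals one on $(0,\delta]$ and vanishes on $[2\delta,\infty)$. On the band $\delta\le\rho\le2\delta$, the production of $\Psi$ is at least $-K|\nabla r|^2\ge-K(|\nabla C|^2+\cD)$. Hence
\[
 \frac{\dd}{\dd t}\int_\Omega\Psi\le K\int_\Omega\big(|\nabla C|^2+\cD\big).
\]
Since $\rho^{-k}-K\le\Psi\le K\rho^{-k}$, the claim follows from \eqref{eq:global}.
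\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Absorb $m_0$ in $\lambda,\nu$ and normalize. Let $\mathcal O$ be given by $\eta<\min\{\eta_3,\eta_4\}$. This set depends only on $d,N,f^*$. Let $R_0$ be the radius of Lemma~\ref{lem:reflect} for the defect $\eta_3$. From now on, constants may also depend on $\Omega$ and on an upper bound for $\mathcal I(r^0)$.

\emph{Upper bound.} Put $\omega(t)=\min\{1,t\}^{d/(d+2)}$. Fix $T'<T$, and let $(x_0,t_0)$ maximize $\omega\rho$ on $\bar\Omega\times[0,T']$. With $U=\rho(x_0,t_0)$, we have $\rho\le2U$ for $t_0/2\le t\le t_0$. Apply Lemma~\ref{lem:reflect} with
\[
 \kappa=2U,\qquad R=\min\{R_0,\sqrt{t_0U}\}.
\]
The resulting density is at most one and equals $1/2$ at the center. By Proposition~\ref{prop:radius}, $\rho(\cdot,t_0)\ge U/2$ on $\Omega\cap B_{cR}(x_0)$. Conservation of mass gives $UR^d\le K$. For either value of $R$, this implies $\omega(t_0)U\le K$. Therefore
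\begin{equation}\label{eq:upper}
 \|\rho(t)\|_\infty\le K\min\{1,t\}^{-d/(d+2)}\qquad(0<t<T).
\end{equation}

\emph{Lower bound.} Fix $t_1\in(0,T)$, and let $U_1$ be the bound in \eqref{eq:upper} for $t\ge t_1/2$. Let $t_0\ge t_1$ and $b=\rho(x_0,t_0)$. Apply Lemma~\ref{lem:reflect} with $\kappa=U_1$ and $R=\min\{R_0,\sqrt{t_1U_1/2}\}$. Proposition~\ref{prop:radius} gives $\rho(\cdot,t_0)\le2b$ on $\Omega\cap B_{cb^a}(x_0)$, where $c$ now depends on $t_1$. Hence
\[
 \int_\Omega\rho(t_0)^{-k_0}\ge c\,b^{ad-k_0}=c/b .
\]
Lemma~\ref{lem:moment} gives $b\ge c$.

\emph{Regularity.} With these two bounds, the cylinder from Proposition~\ref{prop:radius} has a size bounded below at every point with $t_0\ge t_1$. Rescale it to $Q_1^-$. The new parameter $\nu=1/\rho(x_0,t_0)$ lies in a fixed compact subset of $(0,\infty)$. Lemma~\ref{lem:nondeg} gives $[r]_{\bar\Omega\times[t_1,T)}\le K$. Lemma~\ref{lem:continue} now proves parts 1 and 2.

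\emph{Measurable data.} Regularize $r^0$ by the Neumann heat semigroup for the time $1/j$. The new data $r^{0,j}$ are strictly positive, lie in $X_\gamma$, and converge to $r^0$ in $L^1$. Jensen's inequality gives $\mathcal I(r^{0,j})\le\mathcal I(r^0)$. By part 2 and Lemma~\ref{lem:continue}, a subsequence of the solutions converges locally uniformly on $\bar\Omega\times(0,\infty)$, and weakly in $\mathbb E(t_2,t_3)$ for $0<t_2<t_3$. The limit solves \eqref{eq:model}. Its components have positive means, so they are strictly positive by \eqref{eq:row}. It is classical by the local theory.

Finally, $|J|\le K(\rho\cD)^{1/2}$. For $\varphi\in C^1(\bar\Omega)$ and $t\le1$, \eqref{eq:global} and \eqref{eq:upper} give
\[
 \Big|\int_\Omega(r^j(t)-r^{0,j})\varphi\Big|
 \le K\|\nabla\varphi\|_\infty\Big(\int_0^t\!\!\int_\Omega(\rho_j^2+\rho_j)\Big)^{1/2}
 \le K\|\nabla\varphi\|_\infty\,t^{1/(d+2)} .
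\]
Thus the limit has initial trace $r^0$.
\end{proof}

\begin{remark}
Separability was used only through Proposition~\ref{prop:separable}. Theorem~\ref{thm:main} therefore holds near $(m_0\one,f^*)$ for every friction array whose isobaric system is rigid. By Lemma~\ref{lem:faces}, it suffices to check rigidity on compact subsets of the relative interior of each face, including the simplex itself.
\end{remark}

\section{Global solutions for two mass classes}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Normalize $\lambda=\nu=1$ and rescale $L_0,U_0$ accordingly. Use the notation of Section~\ref{sec:binary} for the reference coefficients. For any state $r$, put $Z=f_0(\rho,m^*\cdot r)$. This linear map takes values in the wedge.

\emph{A confining entropy.} Along a characteristic graph, $\dd\bar m/\dd\log X=s_\pm-\bar m$. Put $X_1=m_-/(4m_+)$, $X_2=2m_+/m_-$ and $\Gamma=e^{2m_+/m_-}$.

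For $X\le X_1$ we have $s_+\ge D/(2X)\ge m_-/(2X)\ge2m_+$. Followed to the left, the plus graph through $Z$ meets the ray $\bar m=m_-$ transversally, at an abscissa $X_{\rm lo}(Z)\in[X/\Gamma,X]$.

For $X\ge X_2$ we have $s_-=m_-m_+/(Xs_+)\le m_+/X\le m_-/2$. Followed to the right, the minus graph meets the same ray transversally, at an abscissa $X_{\rm hi}(Z)\in[X,\Gamma X]$.

Both $w=-X_{\rm lo}$ and $w=X_{\rm hi}$ are smooth first integrals. On the ray they satisfy $w_Y=1/|s_\pm-m_-|>0$. This sign persists, because $w_Y$ solves a linear homogeneous equation along each graph. Thus Lemma~\ref{lem:lax} applies to both on compact sets. Put
\[
 L_1=\frac{\min\{f_0L_0,X_1\}}{2\Gamma},\qquad U_1=2\Gamma\max\{f_0U_0,X_2\},
\]
and let $\cK$ be the band $L_1/2\le X\le2U_1$. For large $\beta$ define on $\cK$
\[
 \psi=\big(e^{-\beta X_{\rm lo}}-e^{-\beta L_1}\big)_+^2+\big(e^{\beta X_{\rm hi}}-e^{\beta U_1}\big)_+^2 .
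\]
The first term vanishes near $X=X_1$, the second vanishes near $X=X_2$, and each is extended by zero. Then $\psi\in C^{1,1}$ vanishes for $L_0\le\rho\le U_0$ and is bounded below by a positive constant at both ends of the band. For the reference coefficients, its production $\mathcal P$ and flux $\mathcal F$ satisfy $\mathcal P\ge0$ and $|\mathcal F|^2\le K\psi\mathcal P$.

\emph{Regularity inside the band.} Let $(m,f)$ be within $\eta$ of the reference. On $\cK$, the diffusion matrix differs from the reference matrix $\A_*$ by at most $K\eta$. For small $\eta$, \eqref{eq:cacc} therefore holds with the reference entropy and uniform constants. Suppose that the solution stays in $\cK$ up to a time $t_0$. Apply Lemma~\ref{lem:reflect} at $(x_0,t_0)$ with a fixed small defect, $\kappa=1$ and radius $\min\{R_0,\sqrt{t_0}\}$. The local solution satisfies \eqref{eq:forced} with a small constant $W$. By Proposition~\ref{prop:two} and Lemma~\ref{lem:base}, it has a uniform H\"older bound on $Q^-_{1/2}$.

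\emph{No exit.} Suppose that the solution first reaches an end of the band at $(x_0,t_0)$, and put $R=\min\{1,\sqrt{t_0}\}$. The H\"older bound gives $\psi(r(\cdot,t_0))\ge c$ on $\Omega\cap B_{cR}(x_0)$. Let $\phi=e^{-|x-x_0|/R}$ if $t_0\le1$, and $\phi=1$ otherwise. Then
\begin{equation}\label{eq:exit}
 \int_\Omega\phi^2\psi(r(t_0))\ge cR^d .
\end{equation}
On the other hand, \eqref{eq:cacc} gives $\int_0^{t_0}\!\int_\Omega\phi^2|\nabla r|^2\le KR^d$ in both cases. The balance \eqref{eq:chain} for $\psi$ gives
\[
 \frac{\dd}{\dd t}\int_\Omega\phi^2\psi\le K\int_\Omega\psi|\nabla\phi|^2+K\eta\int_\Omega\big(\phi^2|\nabla r|^2+|\nabla\phi|^2\big).
\]
Since $\psi(r^0)=0$ and $t_0|\nabla\phi|^2\le\phi^2$, Gronwall's inequality yields $\int_\Omega\phi^2\psi(r(t_0))\le K\eta R^d$. The constants are independent of $r^0$ and $t_0$. For small $\eta$ this contradicts \eqref{eq:exit}.

The maximal solution thus stays in $\cK$ and is uniformly H\"older continuous away from $t=0$. Lemma~\ref{lem:continue} completes the proof.
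\end{proof}

\end{document}
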